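\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\zo}{\{0,1\}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\Rp}[1]{\mathcal{R}_{#1}}
\newcommand{\acz}{\mathsf{AC^0}}
\newcommand{\cnf}{\mathsf{CNF}}
\newcommand{\AND}{\mathrm{AND}}
\DeclareMathOperator{\dt}{dt}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\dcrit}{dcrit}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Ques}[Thm]{Question}

\title{Criticality and Degree-Criticality:\\ Fourier tails do not imply a switching lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{criticality} of a Boolean function is the least $\lambda\ge 1$ such that a $p$-random restriction has decision tree depth at least $t$ with probability at most $(p\lambda)^t$. Replacing depth by real degree gives the \emph{degree-criticality}, which measures the scale on which the Fourier tail decays exponentially. Rossman asked whether degree-criticality $\lambda$ implies criticality $O(\lambda)$. This would be a converse to the argument of Linial, Mansour and Nisan.

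We show that the answer is no. There are $n$-variable functions of degree-criticality $O(1)$ and criticality $\widetilde\Omega(n^{1/3})$. Our main result is that the converse fails even for classes closed under restriction: there is a function of criticality $\widetilde\Omega(\lambda^2)$ \emph{all of whose subfunctions} have degree-criticality at most $\lambda$.

The proof constructs a \emph{guard}. This is a narrow $\cnf$ that is satisfied fairly often, but becomes very unlikely to be satisfied on every subcube that leaves a long parity free. The same guard gives $\lambda^{O(1)}$ functions, all of whose subfunctions have criticality at most $\lambda$, whose conjunction has criticality $\widetilde\Omega(\lambda^2)$. Thus the bound $O(\lambda\log N)$ for a conjunction of $N$ functions, suggested by the theory of $\acz$, is false in general.
\end{abstract}

\section{Introduction}\label{sec:intro}

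A switching lemma says that a Boolean function collapses when most of its variables are fixed at random. Let $\Rp{p}$ be the random restriction that independently leaves each variable live with probability $p$, and otherwise fixes it to a uniform bit. Following Rossman \cite{Ros19}, the \emph{criticality} $\crit(f)$ of $f:\zo^n\to\zo$ is the least $\lambda\ge1$ such that
\[
\Pr_{\rho\sim\Rp{p}}[\dt(f_\rho)\ge t]\le (p\lambda)^t\qquad\text{for all $p\in[0,1]$ and all integers $t\ge1$,}
\]
where $\dt$ denotes decision tree depth. The \emph{degree-criticality} $\dcrit(f)$ is defined in the same way, with the real degree $\deg(f_\rho)$ in place of $\dt(f_\rho)$. Since degree is at most depth, $\dcrit(f)\le\crit(f)$.

Up to a constant factor, $\dcrit(f)$ is the least $\lambda$ for which the Fourier weight of $f$ above level $k$ is $O(e^{-k/\lambda})$ for all $k$ \cite{Tal17}. So the inequality $\dcrit(f)\le\crit(f)$ is the modern form of the argument of Linial, Mansour and Nisan \cite{LMN93}, which turns a switching lemma into Fourier concentration. Rossman asked whether it can be reversed.

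\begin{Ques}[\cite{Ros19}]\label{q:main}
Does degree-criticality $\lambda$ imply criticality $O(\lambda)$?
\end{Ques}

The known results are consistent with a positive answer. For $\cnf$s of width $v$, both parameters are $O(v)$ \cite{Has86}. For circuits of size $S$ and depth $d+1$, Tal \cite{Tal17} proved the bound $O(\log S)^d$ on the scale of the Fourier tail, and Rossman \cite{Ros17} proved the same bound on criticality. For formulas, Rossman \cite{Ros19} and Harsha, Molli and Shankar \cite{HMS23} obtained the sharper bound $O(1+\frac1d\log S)^d$ at the level of criticality. We know of no earlier separation between the two parameters.

Our first result answers the question.

\begin{Thm}\label{thm:unbounded}
For infinitely many $n$ there is a function $f:\zo^n\to\zo$ with
\[
\dcrit(f)=O(1)\qquad\text{and}\qquad\crit(f)=\Omega(n^{1/3}/\log^2 n).
\]
\end{Thm}

The principal algorithmic consequence of a switching lemma fails as well. Criticality $\lambda$ gives a decision tree of size $O(2^{(1-1/(2\lambda))n})$ \cite{Ros19}. We show that functions of bounded degree-criticality can require size $2^{(1-o(1))n}$ (Theorem~\ref{thm:size}).

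\subsection{A hereditary variant of the question}

The proof of Theorem~\ref{thm:unbounded} is short. It hides a complicated function behind a conjunction of fresh variables, and setting those variables to $1$ exposes a subfunction with poor Fourier tails. The classes for which one wants switching lemmas are closed under restriction, so one may object that the example misses the point. For such classes the right hypothesis is that \emph{every subfunction} has small degree-criticality. Our main theorem is that this does not suffice either.

\begin{Thm}\label{thm:main}
For infinitely many $\lambda$ there is a Boolean function $f$ on $\lambda^{O(1)}$ variables such that every subfunction of $f$ has degree-criticality at most $\lambda$, while
\[
\crit(f)=\Omega(\lambda^2/\log^{11}\lambda).
\]
\end{Thm}

The construction also settles a related question. The bound $O(\log S)^d$ for $\acz$ suggests that each layer of gates should multiply criticality by the logarithm of the fan-in. The natural inductive statement is this: if all subfunctions of $f_1,\dots,f_N$ have criticality at most $\lambda$, then $f_1\wedge\dots\wedge f_N$ has criticality $O(\lambda\log(N+1))$. We believe that this question too goes back to Rossman \cite{Ros17}. The statement is false, even if one asks only for Fourier concentration in the conclusion.

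\begin{Thm}\label{thm:and}
For infinitely many $\lambda$ there are $N=\lambda^{O(1)}$ Boolean functions $f_1,\dots,f_N$ on $\lambda^{O(1)}$ variables such that every subfunction of every $f_a$ has criticality at most $\lambda$, while
\[
\crit(f_1\wedge\dots\wedge f_N)\ \ge\ \dcrit(f_1\wedge\dots\wedge f_N)\ =\ \Omega(\lambda^2/\log^{7}\lambda).
\]
\end{Thm}

The functions in these two theorems come from a probabilistic construction. We do not know whether the exponent $2$ is optimal in either.

\subsection{Guards and parities}

All our examples have the form $A\wedge g(\pi_1,\dots,\pi_N)$, where $\pi_a$ is the parity of the $a$th of $N$ disjoint blocks of $m$ variables. We call $A$ the \emph{guard}.

The parities protect $g$ from random restrictions. For $p\approx(\log N)/m$ every block keeps a live variable, so all of $g$ survives, provided that the guard does. If the guard survives with probability $2^{-O(\dt(g))}$, then the criticality is at least about $m/\log N$. The Fourier spectrum of $g(\pi_1,\dots,\pi_N)$, however, stops at level $m\deg(g)$. So a guard that accepts with probability $2^{-\Omega(m\deg(g)/\lambda)}$ hides the spectrum up to scale $\lambda$. These two demands are compatible for $m\gg\lambda$ when $\dt(g)\gg\deg(g)$. Taking $A$ to be a conjunction gives Theorem~\ref{thm:unbounded}.

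For Theorem~\ref{thm:main} the guard has to work inside every subcube. If an adversary leaves $u\gg\lambda$ variables of one block free, then the guard must accept only a $2^{-\Omega(u/\lambda)}$ fraction of the subcube, however the other variables are fixed. A separate guard for each block would have this property. But together these guards would accept with probability $2^{-\Omega(Nm/\lambda)}$, which is far too small. We therefore let the blocks share constraints. A constraint reads about $\lambda$ variables and can serve up to about $\lambda$ blocks at once. This sharing is the source of the extra factor $\lambda$.

Three things make sharing possible. First, each constraint forbids a sparse set that meets every subcube of logarithmic dimension, so fixing variables cannot switch it off. Second, constraints read dyadic intervals of all lengths up to about $\lambda$, so they detect free variables whether these are clustered or spread out. Third, intervals are assigned to constraints at random, so that any small set of blocks meets nearly distinct constraints.

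\subsection{Some perspective}

The known proofs of optimal switching lemmas for $\acz$ use more than the statement being proved. They pass through the multi-switching lemma \cite{IMP12,Has14}, or through an induction over canonical decision trees, as in \cite{Ros19,HMS23}. Theorem~\ref{thm:and} shows that some strengthening of the inductive hypothesis is unavoidable. Likewise, Theorem~\ref{thm:main} does not rule out a switching lemma for any particular class with good Fourier tails. It shows that an optimal one must use more than those tails and closure under restriction.

\paragraph{Organization.} Section~\ref{sec:prelim} fixes notation and quotes the results we use. Section~\ref{sec:moments} expresses both kinds of criticality through exponential moments. Section~\ref{sec:guarded} analyzes guarded functions and proves Theorem~\ref{thm:unbounded}. Section~\ref{sec:guard} builds the hereditary guard and proves Theorem~\ref{thm:main}. Section~\ref{sec:apps} treats conjunctions and decision tree size. The outer function $g$ is constructed in Section~\ref{sec:ex}, and Section~\ref{sec:open} lists open problems.

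\section{Preliminaries}\label{sec:prelim}

\noindent{\bf Restrictions.} Boolean functions take values in $\zo$, and $\log$ is to base $2$. A \emph{subfunction} of $f$ is any restriction $f_\sigma$, including $f$ itself. Neither $\dt$ nor $\deg$ increases under restriction. We write $\mu(f)=\E_x f(x)$ for uniform $x$. For $p\le q$, applying $\Rp{q}$ and then $\Rp{p/q}$ is the same as applying $\Rp{p}$.

\medskip
\noindent{\bf Fourier weight.} Let $\hat f(S)=\E_x[f(x)(-1)^{\sum_{i\in S}x_i}]$, so that $\sum_S\hat f(S)^2\le 1$. For $\theta\ge0$ put
\[
M_\theta(f)=\sum_S\hat f(S)^2(1+\theta)^{|S|}.
\]
We use two standard facts. First, if $\rho\sim\Rp{p}$ has live set $R$, then for every function $\phi$,
\begin{equation}\label{eq:restrict}
\E_\rho\sum_S\widehat{f_\rho}(S)^2\,\phi(|S|)=\sum_S\hat f(S)^2\,\E_R\phi(|S\cap R|).
\end{equation}
Second, a Boolean function of degree $j\ge1$ has a Fourier coefficient at level $j$ of magnitude at least $2^{-j}$. This holds because its multilinear polynomial over $\zo$ has integer coefficients.

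\medskip
\noindent{\bf Results we quote.}
\begin{itemize}
\item (H\aa stad \cite{Has86}.) There is a constant $C_0\ge1$ such that every $\cnf$ of width at most $v$, where $v\ge1$, has criticality at most $C_0v$.
\item (\cite{Ros17}; see also \cite[Theorem 1.1]{HMS23}.) Every AND--OR formula of depth $3$ and size at most $S$, where $S\ge2$, has criticality $O(\log^2S)$.
\item (Finner \cite{Fin92}.) Suppose each of several independent random variables belongs to at most $L$ of the sets $V_c$, and the event $E_c$ is determined by the variables in $V_c$. Then $\Pr[\bigcap_cE_c]\le\prod_c\Pr[E_c]^{1/L}$.
\item (Chernoff bounds.) Let $X$ be a sum of independent $[0,1]$-valued variables, with mean $\nu$. Then $\Pr[X\notin[\nu/2,2\nu]]\le2e^{-\nu/8}$, and $\Pr[X\ge t]\le2^{-t}$ for $t\ge 2e\nu$.
\end{itemize}

\noindent{\bf The outer function.} We need a function of small degree and large depth whose subfunctions all have small criticality. The following is proved in Section~\ref{sec:ex}.

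\begin{Lem}\label{lem:pointer}
Let $K\ge4$ be a power of two, and put $\ell=4\log K+2$, $N=K^2\ell$ and $\delta=3K\ell$. There is a function $g:\zo^N\to\zo$ such that $\deg(g)\le\delta$, $\dt(g)\ge K^2/2$, and every subfunction of $g$ has criticality $O(\log^4K)$.
\end{Lem}

\section{Random restrictions and exponential moments}\label{sec:moments}

Criticality concerns all values of $p$, but it is determined up to constants by an exponential moment at a single value. The lemmas in this section are essentially known. In particular, the comparison of Fourier moments with the degree of a random restriction, through the lower bound on a top coefficient, follows Tal \cite{Tal14,Tal17} and Gopalan, Servedio, Tal and Wigderson \cite{GSTW16}. We include proofs to fix the constants.

\begin{Lem}\label{lem:moments}
Let $f$ be Boolean, $z\ge1$ and $\rho\sim\Rp{p}$.
\begin{enumerate}
\item[(a)] If $p\le1/(2z\crit(f))$, then $\E z^{\dt(f_\rho)}\le2$.
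\item[(b)] $M_p(f)\le\E2^{\deg(f_\rho)}$.
\item[(c)] $\E z^{\deg(f_\rho)}\le1+M_{4zp}(f)$.
\end{enumerate}
\end{Lem}
\begin{proof}
In (a), the expectation is at most $1+\sum_{t\ge1}z^t(p\crit(f))^t\le2$. For (b), take $\phi(j)=2^j$ in \eqref{eq:restrict}. The right side is $M_p(f)$, and the left side is at most $\E2^{\deg(f_\rho)}$. For (c), the bound on a top coefficient gives
\[
z^{\deg(f_\rho)}\le1+\sum_S\widehat{f_\rho}(S)^2(4z)^{|S|}.
\]
By \eqref{eq:restrict}, the sum has expectation $M_{(4z-1)p}(f)\le M_{4zp}(f)$.
\end{proof}

\begin{Lem}\label{lem:single}
Let $0<q\le1$, $B\ge1$ and $\rho\sim\Rp{q}$.
\begin{enumerate}
\item[(a)] If $\E2^{\dt(f_\rho)}\le B$, then $\crit(f)\le2B/q$.
\item[(b)] If $\E2^{\deg(f_\rho)}\le B$, then $\dcrit(f)\le8B/q$.
\end{enumerate}
\end{Lem}
\begin{proof}
(a) Consider a decision tree of depth $k$, a restriction $\tau\sim\Rp{r}$, and a uniform completion $x$ of $\tau$. If the restricted tree has depth at least $t$, then with probability at least $2^{-t}$ the path of $x$ queries at least $t$ live variables. On the other hand, $x$ is uniform and independent of the live set. So this last event has overall probability at most $\binom ktr^t$. Hence the restricted tree has depth at least $t$ with probability at most $\binom kt(2r)^t\le2^k(2r)^t$.

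For $p\le q$, apply this with $r=p/q$ to an optimal tree for $f_\rho$. It shows that $\Rp{p}$ leaves depth at least $t$ with probability at most $B(2p/q)^t\le(2Bp/q)^t$. For $p>q$ the required bound is trivial.

(b) By Lemma~\ref{lem:moments}(b) we have $M_q(f)\le B$. Let $\tau\sim\Rp{p}$ and $j\ge1$. The bound on a top coefficient and \eqref{eq:restrict} give
\[
\Pr[\deg(f_\tau)=j]\le4^j\sum_S\hat f(S)^2\binom{|S|}{j}p^j\le B(4p/q)^j,
\]
where we used $\binom sjq^j\le(1+q)^s$. For $p\le q/8$, the sum over $j\ge t$ is at most $2B(4p/q)^t\le(8Bp/q)^t$. For larger $p$ the required bound is trivial.
\end{proof}

\section{Guarded functions}\label{sec:guarded}

\subsection{A rarely satisfied guard hides a function}

The next lemma gives all of our upper bounds. The guard and the guarded function may share variables.

\begin{Lem}\label{lem:hide}
Let $A$ be a $\cnf$ of width at most $v$, where $v\ge1$, and let $h$ be Boolean. Let $0<q\le1/(32C_0v)$ and $\rho\sim\Rp{q}$.
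\begin{enumerate}
\item[(a)] If $\mu(A)\cdot\E8^{\dt(h_\rho)}\le4$, then $\crit(A\wedge h)\le6/q$.
\item[(b)] If $\mu(A)\cdot\E8^{\deg(h_\rho)}\le4$, then $\dcrit(A\wedge h)\le24/q$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $X$ stand for $\dt$ in (a) and for $\deg$ in (b). If $A_\rho\equiv0$, then $X((A\wedge h)_\rho)=0$. Otherwise $X((A\wedge h)_\rho)\le\dt(A_\rho)+X(h_\rho)$. In this case we also have $2^{\dt(A_\rho)}\mu(A_\rho)\ge1$, because an optimal tree for $A_\rho$ has an accepting leaf. So in both cases
\[
2^{X((A\wedge h)_\rho)}\le1+\Big(16^{\dt(A_\rho)}\cdot\mu(A_\rho)\cdot8^{X(h_\rho)}\Big)^{1/3}.
\]
We have $\E\mu(A_\rho)=\mu(A)$. Also $\E16^{\dt(A_\rho)}\le2$, by H\aa stad's lemma and Lemma~\ref{lem:moments}(a). H\"older's inequality now gives $\E2^{X((A\wedge h)_\rho)}\le1+(2\cdot4)^{1/3}=3$. Apply Lemma~\ref{lem:single}.
\end{proof}

\subsection{An unbounded gap}

For an input $x$ split into $N$ blocks of $m$ bits, let $\pi(x)=(\pi_1(x),\dots,\pi_N(x))$ be the vector of block parities.

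\begin{Lem}\label{lem:amplify}
Let $g:\zo^N\to\zo$ have degree at most $\delta$, where $\delta\ge1$ is an integer. Define
\[
f(x,y)=\AND(y)\wedge g(\pi(x)),\qquad x\in\zo^{Nm},\quad y\in\zo^{3\delta m}.
\]
Then $\dcrit(f)\le768\,C_0$. Moreover, if $\ln(2N)/m\le p\le1$, then
\[
\Pr_{\rho\sim\Rp{p}}[\dt(f_\rho)\ge\dt(g)]\ge2^{-3\delta m-1}.
\]
\end{Lem}
\begin{proof}
The guard $\AND(y)$ is a $\cnf$ of width $1$ and measure $8^{-\delta m}$, and $\deg(g\circ\pi)\le\delta m$. So Lemma~\ref{lem:hide}(b) applies with $q=1/(32C_0)$.

With probability at least $1-Ne^{-pm}\ge1/2$, every block keeps a live variable. Independently, with probability at least $2^{-3\delta m}$, no bit of $y$ is fixed to $0$. When both events occur, $f_\rho$ has a subfunction equal to $g$, up to negating inputs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
Take $g$ from Lemma~\ref{lem:pointer} with $K$ large, and put $m=\lfloor K/(18\ell)\rfloor$. Then $3\delta m\le K^2/2$, and the function $f$ of Lemma~\ref{lem:amplify} has $n=\Theta(K^3)$ variables. With $p=\ln(2N)/m$ and $t=K^2/2$, that lemma gives $(p\crit(f))^t\ge2^{-t-1}$. Hence $\crit(f)\ge1/(4p)=\Omega(K/\log^2K)$.
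\end{proof}

\subsection{On the tail bound that Fourier concentration does give}

Midrij\=anis \cite{Mid04} proved that $\dt(f)\le2\deg(f)^3$. So if $\dcrit(f)\le\lambda$ and $p\lambda\le1$, then
\[
\Pr_{\rho\sim\Rp{p}}[\dt(f_\rho)\ge t]\le(p\lambda)^{(t/2)^{1/3}}.
\]
The exponent $1/3$ cannot be raised above $1/2$, even for bounded $\lambda$ and an arbitrarily small constant $p>0$. To see this, apply Lemma~\ref{lem:amplify} to the function of Lemma~\ref{lem:pointer}, with $m=\lceil\ln(2N)/p\rceil$. For $t=K^2/2$, the resulting function has bounded degree-criticality and satisfies
\[
\Pr_{\rho\sim\Rp{p}}[\dt(f_\rho)\ge t]\ge\exp\big(-O(p^{-1}\sqrt t\,\log^2t)\big).
\]

\section{A guard that works in every subcube}\label{sec:guard}

Let $b$ be a sufficiently large power of two, and set
\[
L=\log b,\qquad m=b^2,\qquad K=b^{10}.
\]
Let $\ell$, $N=K^2\ell$ and $\delta=3K\ell$ be as in Lemma~\ref{lem:pointer}. Then $\ell=40L+2\le b$. There are $n=Nm$ variables, in $N$ blocks of size $m$. For a restriction $\sigma$, we write $u_a(\sigma)$ for the number of variables of block $a$ that $\sigma$ leaves free.

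The goal of this section is the following theorem.

\begin{Thm}\label{thm:guard}
There are parameters $v,u_0=O(bL)$ and $\beta=O(bL^3)$, all at least $1$, and a $\cnf$ $A$ of width at most $v$ on these $n$ variables, with the following properties.
\begin{enumerate}
\item[(i)] For every restriction $\sigma$ and every set $T$ of at most $\delta$ blocks,
\[
\mu(A_\sigma)\le\exp\Big(-\frac1\beta\sum_{a\in T}\max\{u_a(\sigma)-u_0,\,0\}\Big).
\]
\item[(ii)] Let $p=\ln(4N)/m$. With probability at least $2^{-1-K^2/2}$, a restriction $\rho\sim\Rp{p}$ can be extended to a restriction that leaves exactly one variable free in each block and makes $A$ identically $1$.
\end{enumerate}
\end{Thm}

The guard will be a conjunction of $M$ constraints. We use the parameters
\[
M=Nb\le b^{22},\qquad v=23bL,\qquad w=3L,\qquad\eta=\frac{2^{-26}}{b\ell}.
\]

\subsection{Intervals and supports}

Identify each block with $\{1,\dots,m\}$. By an \emph{interval} we mean a dyadic interval inside one block, of one of the lengths $2,4,\dots,b$. Each variable lies in exactly $L$ intervals, and each block contains fewer than $m$ intervals. Given a restriction $\sigma$, call an interval \emph{rich} if it contains at least $w$ free variables.

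\begin{Lem}\label{lem:rich}
Block $a$ contains at least $(u_a(\sigma)-wb)/(2w)$ rich intervals.
\end{Lem}
\begin{proof}
The block is the union of $b$ intervals of length $b$. Those that are not rich contain at most $wb$ free variables in total. Charge every other free variable to the shortest rich interval $I$ containing it. Since $w>2$, the interval $I$ has length at least $4$. So the half of $I$ containing the variable is itself an interval, and it is not rich. Hence each rich interval is charged fewer than $2w$ times.
\end{proof}

We now assign each interval $I$ to a constraint $c(I)\in[M]$. The \emph{support} $V_c$ of constraint $c$ is the union of the intervals assigned to it. Note that each variable lies in at most $L$ supports.

\begin{Lem}\label{lem:assign}
The assignment can be chosen so that:
\begin{enumerate}
\item[(a)] $|V_c|\le v$ for every $c$;
\item[(b)] for every set $T$ of at most $\delta$ blocks, and every family $\mathcal I$ of intervals lying in those blocks, $|\{c(I):I\in\mathcal I\}|\ge|\mathcal I|-4|T|$.
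\end{enumerate}
\end{Lem}
\begin{proof}
Choose the $c(I)$ independently and uniformly. The total length of the intervals assigned to $c$, divided by $b$, is a sum of independent $[0,1]$-valued variables with mean $nL/(Mb)=L$. It exceeds $23L$ with probability at most $b^{-23}$. So (a) fails with probability at most $1/b$.

The difference $|\mathcal I|-|\{c(I):I\in\mathcal I\}|$ cannot decrease when an interval is added to $\mathcal I$. For (b) we may therefore take $\mathcal I$ to be all the intervals in $T$. Let $|T|=k$, where $1\le k\le\delta$, and expose these intervals one at a time. There are fewer than $mk$ of them, and each repeats an earlier constraint with conditional probability at most $mk/M$. The probability of at least $4k$ repetitions is thus at most
\[
\binom{mk}{4k}\Big(\frac{mk}{M}\Big)^{4k}\le\Big(\frac{m^2\delta}{M}\Big)^{4k}=(3b^{-7})^{4k}.
\]
There are at most $N^k\le b^{21k}$ choices of $T$. So (b) fails with probability at most $\sum_{k\ge1}(81b^{-7})^k<1/2$.
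\end{proof}

Fix such an assignment.

\subsection{Constraints that cannot be switched off}

Each constraint will forbid a sparse set whose density is nearly the same in all subcubes of dimension at least $w$. This is a one-bit, biased version of an extractor for bit-fixing sources \cite{CGH85,KZ07}, and the usual counting argument provides it.

\begin{Lem}\label{lem:Z}
For each $c$ there is a set $Z_c\subseteq\zo^{V_c}$ of density at most $2\eta$ that has density at least $\eta/2$ in every subcube of dimension at least $w$.
\end{Lem}
\begin{proof}
If $|V_c|<w$, take $Z_c=\emptyset$. Otherwise include each point independently with probability $\eta$. A given subcube of dimension $w$ has density outside $[\eta/2,2\eta]$ with probability at most $2\exp(-\eta b^3/8)$. There are at most $3^v$ subcubes. Since $\eta b^3=\Omega(b^2/L)$ and $v=O(bL)$, some choice works for all of them. Every larger subcube, including the whole cube, is a disjoint union of subcubes of dimension $w$.
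\end{proof}

For shifts $y_c\in\zo^{V_c}$, to be chosen below, define
\[
A(x)=\bigwedge_{c=1}^M\big[\,x|_{V_c}\oplus y_c\notin Z_c\,\big].
\]
Each constraint depends on at most $v$ variables, so $A$ is a $\cnf$ of width at most $v$.

\begin{proof}[Proof of Theorem~\ref{thm:guard}]
Put $u_0=2wb$ and $\beta=4wL/\eta$. These have the stated orders of magnitude.

\medskip\noindent{\bf Property (i) holds for all shifts.}
We may discard from $T$ all blocks with $u_a(\sigma)\le u_0$. Call a constraint \emph{active} if some rich interval is assigned to it. By Lemmas~\ref{lem:rich} and~\ref{lem:assign}(b), the number of active constraints is at least
\[
\sum_{a\in T}\Big(\frac{u_a(\sigma)-wb}{2w}-4\Big)\ \ge\ \frac U{2w},\qquad\text{where } U=\sum_{a\in T}(u_a(\sigma)-u_0).
\]
An active constraint has at least $w$ free variables in its support. By Lemma~\ref{lem:Z}, a uniform completion of $\sigma$ satisfies it with probability at most $1-\eta/2$. Each variable lies in at most $L$ supports, so Finner's inequality gives
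\[
\mu(A_\sigma)\le(1-\eta/2)^{U/(2wL)}\le e^{-U/\beta}.
\]

\noindent{\bf Property (ii) holds for some shifts.}
Generate $\rho$ from its live set $R$ and an independent uniform point $x\in\zo^n$. With probability at least $1-Ne^{-pm}=3/4$, the set $R$ meets every block. In that case form $J\subseteq R$ by picking a uniform element of $R$ from each block. Conditioned on $R$ meeting every block, the elements of $J$ are independent, and by symmetry each is uniform in its block. Under this conditioning,
\[
\Pr\big[\,|J\cap V_c|\ge23\text{ for some }c\,\big]\le M\Big(\frac vm\Big)^{23}\le\frac{(23L)^{23}}{b}=o(1).
\]
So with probability at least $1/2$, the set $J$ exists and meets every support in fewer than $23$ variables.

Fix $x$ and such a $J$, and let $Q$ be the subcube through $x$ with free variables $J$. Choose the shifts $y_c$ independently and uniformly. The projection of $Q$ to $V_c$ has at most $2^{23}$ points. So constraint $c$ fails somewhere on $Q$ with probability at most $2^{23}\cdot2\eta=1/(4b\ell)$. These events are independent for different $c$. Using $1-s\ge2^{-2s}$ for $0\le s\le1/2$, we see that $A\equiv1$ on $Q$ with probability at least
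\[
\Big(1-\frac1{4b\ell}\Big)^M\ge2^{-M/(2b\ell)}=2^{-K^2/2}.
\]
The restriction defining $Q$ extends $\rho$. Thus the event in (ii) has probability at least $2^{-1-K^2/2}$ on average over the shifts. Fix shifts that attain this bound.
\end{proof}

\subsection{The hereditary gap}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $A$ from Theorem~\ref{thm:guard} and $g$ from Lemma~\ref{lem:pointer}. Let $\gamma=O(L^4)$ bound the criticality of all subfunctions of $g$. Define
\[
h=g\circ\pi,\qquad f=A\wedge h.
\]

\noindent{\bf The criticality is large.}
Let $p=\ln(4N)/m$ and $t=K^2/2$. On the event in Theorem~\ref{thm:guard}(ii), $f_\rho$ has a subfunction equal to $g$ up to negating inputs. So $\dt(f_\rho)\ge t$ on that event, and $(p\crit(f))^t\ge2^{-t-1}$. It follows that
\begin{equation}\label{eq:lower}
\crit(f)\ge\frac1{4p}=\Omega(b^2/L).
\end{equation}

\noindent{\bf Every subfunction has small degree-criticality.}
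Fix a restriction $\sigma$, and write $u_a=u_a(\sigma)$. Put
\[
U=\max_{|T|\le\delta}\ \sum_{a\in T}\max\{u_a-u_0,\,0\},\qquad
\theta=\frac1{\max\{C_0v,\ \beta,\ 8\gamma u_0\}}.
\]
Theorem~\ref{thm:guard}(i) gives $\mu(A_\sigma)\le e^{-U/\beta}\le e^{-\theta U}$.

Let $g'$ be the subfunction of $g$ obtained by fixing the parity of each block with $u_a=0$ to its value under $\sigma$. Up to negating inputs, $h_\sigma$ is $g'$ applied to the parities of the free parts of the other blocks. Its nonzero Fourier coefficients are therefore the numbers $\pm\widehat{g'}(T)$, each located at the set of all free variables in the blocks of $T$. Only sets with $|T|\le\delta$ occur. For these, $\sum_{a\in T}u_a\le U+u_0|T|$. Since $\theta u_0\le1$, we have $(1+\theta)^{u_0}\le1+2\theta u_0$. Hence
\[
M_\theta(h_\sigma)=\sum_T\widehat{g'}(T)^2(1+\theta)^{\sum_{a\in T}u_a}\le e^{\theta U}M_{2\theta u_0}(g')\le2e^{\theta U}.
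\]
The last step uses $2\theta u_0\le1/(4\gamma)$ and parts (a) and (b) of Lemma~\ref{lem:moments}.

Now let $q=\theta/32$ and $\rho\sim\Rp{q}$. By Lemma~\ref{lem:moments}(c),
\[
\mu(A_\sigma)\cdot\E8^{\deg((h_\sigma)_\rho)}\le e^{-\theta U}\big(1+2e^{\theta U}\big)\le3.
\]
The function $A_\sigma$ is a $\cnf$ of width at most $v$, and $q\le1/(32C_0v)$. Lemma~\ref{lem:hide}(b) therefore gives $\dcrit(f_\sigma)\le768/\theta=O(bL^5)$.

Take $\lambda=CbL^5$ for a large enough constant $C$. Then $n\le b^{23}=\lambda^{O(1)}$, and \eqref{eq:lower} reads $\crit(f)=\Omega(\lambda^2/\log^{11}\lambda)$.
\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Criticality of conjunctions}

A single parity behind the guard is harmless, even for decision tree depth. Taking all $N$ parities at once does not add any further guard.

\begin{proof}[Proof of Theorem~\ref{thm:and}]
Keep the notation of Section~\ref{sec:guard}, and let $f_a=A\wedge\pi_a$ for $a\in[N]$. Fix $a$ and a restriction $\sigma$, and put $u=u_a(\sigma)$. Let
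\[
q=\frac1{32\max\{C_0v,\ \beta,\ u_0\}}.
\]
After $\sigma$ and then $\rho\sim\Rp{q}$, the depth of $\pi_a$ is the number of live variables in block $a$. This number is binomial with parameters $u$ and $q$. Theorem~\ref{thm:guard}(i) with $T=\{a\}$ gives
\[
\mu(A_\sigma)\cdot\E8^{\dt(((\pi_a)_\sigma)_\rho)}\le e^{-\max\{u-u_0,0\}/\beta}\,e^{7qu}\le e^{7qu_0}\le e\le4.
\]
By Lemma~\ref{lem:hide}(a), every subfunction of $f_a$ has criticality at most $6/q=O(bL^3)$. Take $\lambda=CbL^3$ for a large enough constant $C$. Both $N$ and $n$ are $\lambda^{O(1)}$.

The conjunction of the $f_a$ is $F=A\wedge\AND(\pi_1,\dots,\pi_N)$. On the event in Theorem~\ref{thm:guard}(ii), $F_\rho$ has a conjunction of $N$ literals as a subfunction. So $\deg(F_\rho)\ge N\ge K^2/2$ on that event. Exactly as in \eqref{eq:lower}, we get $\dcrit(F)=\Omega(b^2/L)=\Omega(\lambda^2/\log^7\lambda)$.
\end{proof}

\subsection{Decision tree size}

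\begin{Thm}\label{thm:size}
For infinitely many $n$ there is a function on $n$ variables of degree-criticality $O(1)$ for which every decision tree has at least $2^{(1-o(1))n}$ leaves.
\end{Thm}
\begin{proof}
We use the example of Nisan and Szegedy \cite{NS94}. Let $g$ be the $r$-fold composition of the not-all-equal function $z_1+z_2+z_3-z_1z_2-z_1z_3-z_2z_3$. It has $N=3^r$ variables and degree at most $\delta=2^r$. At the all-zero input it is sensitive to every variable.

Apply Lemma~\ref{lem:amplify} with $m=r$. The resulting function $f$ has bounded degree-criticality and $n=Nm+3\delta m=(1+o(1))Nm$ variables. There are $2^{N(m-1)}$ inputs $(x,y)$ with $y$ all ones and $\pi(x)=0$. At each of them, $f$ is sensitive to every bit of $x$, so any decision tree reads all of $x$. These inputs therefore reach distinct leaves.
\end{proof}

\section{Examples}\label{sec:ex}

It remains to construct the outer function. It is a pointer function in the style of G\"o\"os, Pitassi and Watson \cite{GPW18}. We arrange the pointers in a balanced tree, as in Ambainis et al.\ \cite{ABB17}, and the adversary argument is the one used for such functions in those papers. For us the benefit of the tree is that $g$ has small formulas of depth $3$.

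\begin{proof}[Proof of Lemma~\ref{lem:pointer}]
The input is a $K\times K$ array of cells, each holding $\ell=4\log K+2$ bits. Two bits encode a type, which is \emph{root}, \emph{leaf} or \emph{plain}; two of the four codes mean plain. The remaining bits encode two pointers to cells. Index the columns by $\zo^{\log K}$. For a cell $r$ and a column $i$, let $\mathrm{end}(r,i)$ be the cell reached from $r$ in $\log K$ steps, using the bits of $i$ to choose which pointer to follow.

For each column $j$, let $g_j=1$ if and only if both of the following hold:
\begin{enumerate}
\item Column $j$ contains exactly one root $r$, and all its other cells are plain.
\item For every $i\ne j$, the cell $\mathrm{end}(r,i)$ is a leaf lying in column $i$.
\end{enumerate}
Put $g=\bigvee_jg_j$.

\medskip\noindent{\bf Degree.} If $g_j=1$, then every other column contains a leaf, so $g_i=0$ for all $i\ne j$. Hence $g=\sum_jg_j$. Each $g_j$ is computed by reading column $j$ and then at most $2K-2$ further cells. So $\deg(g)\le3K\ell$.

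\medskip\noindent{\bf Depth.} We allow an algorithm to read a whole cell in one query. The adversary answers ``leaf'' if the queried cell is the last unread cell in its column, and ``plain'' otherwise. The pointers in its answers are arbitrary. We claim that $g$ is undetermined as long as at least $2K$ cells are unread.

Making all unread cells plain gives $g=0$. To get $g=1$, choose an unread cell $r$, say in column $j$, and make it a root. All cells read so far in column $j$ are plain. In each other column, either a leaf has already been revealed, or we make one unread cell a leaf. At least $K$ unread cells remain, and we make all of them plain. Use $r$ and $K-2$ of these cells as the internal nodes of a complete binary tree of depth $\log K$. Set their pointers so that $\mathrm{end}(r,i)$ is the leaf of column $i$ for every $i\ne j$. Then $g_j=1$. This proves the claim, and so $\dt(g)>K^2-2K\ge K^2/2$.

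\medskip\noindent{\bf Criticality.} Write $g$ as an OR over the $K^2$ possible positions of the root $r$. Given $r$, the first condition is a conjunction of $K$ tests on two bits each. For each $i$, the test in the second condition is computed by a decision tree that reads $O(\log^2K)$ bits. It is therefore a $\cnf$ with $2^{O(\log^2K)}$ clauses. So $g$, and each of its subfunctions, has a formula of depth $3$ and size $2^{O(\log^2K)}$. The bound quoted in Section~\ref{sec:prelim} gives criticality $O(\log^4K)$.
\end{proof}

\section{Open questions}\label{sec:open}

The main question left by Theorem~\ref{thm:main} is whether a weaker converse holds for classes closed under restriction.

\begin{Ques}
If every subfunction of $f$ has degree-criticality at most $\lambda$, must $\crit(f)$ be $\lambda^{O(1)}$? Must it be $\widetilde O(\lambda^2)$?
\end{Ques}

We do not know any upper bound that depends on $\lambda$ alone. The corresponding problem for Theorem~\ref{thm:and} is whether a conjunction of $N$ functions, all of whose subfunctions have criticality at most $\lambda$, has criticality $(\lambda\log(N+1))^{O(1)}$.

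Without the hereditary assumption, it would be good to know the largest possible criticality of an $n$-variable function of bounded degree-criticality. Theorem~\ref{thm:unbounded} shows that it is at least $n^{1/3-o(1)}$. Finally, none of our examples is monotone, and we do not know the answer to Question~\ref{q:main} for monotone functions.

\end{document}
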